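\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LCM}{\operatorname{lcm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

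\begin{document}

\title[The lcm of arbitrarily many random integers]{On the least common multiple\\ of arbitrarily many random integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the law of $f(L_n(k))$, where $f$ is a multiplicative function and $L_n(k)$ is the least common multiple of a uniform sample of size $k$ from $\{1,\ldots,n\}$. For fixed $k$ and complex $f$, we give necessary and sufficient conditions for $f(L_n(k))/n^{rk}$ to have a nonzero limit in distribution, which completes a theorem of Bostan, Marynych and Raschel (2019). For large $k$, we approximate the Fourier--Mellin transform of $f(L_n(k))$ by that of an explicit product of independent random variables. The error is $(\log k)^{-1/2+o(1)}$, uniformly over all $n$ and all multiplicative $f$, and the exponent $1/2$ is optimal. We deduce a necessary and sufficient criterion for convergence, and for asymptotic normality, valid for all sequences of positive multiplicative functions and all sample sizes $k_n\to\infty$.
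\end{abstract}

\maketitle

\section{Introduction}

Ces\`aro \cite{Ces} showed in 1885 that the least common multiple (lcm) of two large random integers is on average $\zeta(3)/\zeta(2)\approx0.73$ times their product. The constant is easy to guess. Pretend that the exponents of the primes in a random integer are independent geometric variables. A prime $p$ then contributes to the ratio a factor with mean $(1-p^{-2})/(1-p^{-3})$, and it remains to multiply over $p$. This paper is about how far such reasoning can be trusted, and about what replaces it when it fails.

Let $X_1,\ldots,X_k$ be independent and uniformly distributed on $\{1,\ldots,n\}$, and put
\[
L_n(k)=\LCM(X_1,\ldots,X_k).
\]
We consider $f(L_n(k))$ for a multiplicative function $f:\N\to\CC$. For fixed $k$ and a class of functions of polynomial growth, the asymptotics of its mean were found by Hilberdink and T\'oth \cite{HT}. Our starting points are two later works on its distribution.

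In 2019 Bostan, Marynych and Raschel, see Theorem 2.3 in \cite{BMR}, proved that for fixed $k$ a three series condition on $|f(p)|/p^r$ implies the convergence in distribution of
\begin{equation}\label{eq:object}
f(L_n(k))/n^{rk}
\end{equation}
to the infinite product suggested by the heuristic. They do not show that convergence of \eqref{eq:object} implies their condition, since each of their limit statements includes the almost sure convergence of that product. Also, their argument controls only $|f|$, so it applies to positive $f$; see Remark~\ref{rem:fixed}. Theorems for other sampling domains and for multivariate multiplicative functions appear in \cite{IMR,KMR}, and error terms for the identity function in \cite{Kim}. All of these keep $k$ fixed.

Growing samples were treated by Buraczewski, Iksanov and Marynych \cite{BIM}. They proved that $\log L_n(k_n)$ is asymptotically normal when $k_n\to\infty$ and $k_n=o(n)$. They also observed that independent geometric exponents give the wrong answer unless $\log k_n\sim\log n$. Their result concerns the identity function, and we know of no limit theory for general $f$ in this regime.

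Our main contribution is such a theory. Theorem~\ref{thm:uniform} says that for large $k$ the variable $f(L_n(k))$ behaves like a product of independent factors, some indexed by primes and the others by the sample points. It assumes nothing about $f$ and no relation between $k$ and $n$. From it we derive in Theorem~\ref{thm:criterion} a necessary and sufficient criterion for convergence when $k_n\to\infty$. The function may depend on $n$, so the criterion covers all real additive functions of $L_n(k_n)$ under all affine normalizations. For fixed $k$, Theorem~\ref{thm:fixed} determines exactly which complex multiplicative functions give \eqref{eq:object} a nonzero limit.

Theorem~\ref{thm:fixed} is in the tradition of the Erd\H{o}s--Wintner theorem \cite{EW}. Its case $k=1$ goes back to Bak\v{s}tys \cite{Bak} and Delange \cite{Del73}, see also Chap.~7 in \cite{Ell}. Our proof follows the classical route through Hal\'asz's theorem, which Delange \cite{Del70} extended to several variables. Theorem~\ref{thm:uniform} needs a different method. We take from \cite{BIM} the idea that primes beyond the sample size act on each sample point separately. We combine it with Lindeberg's replacement method and with an analogue, for multiplicative functions, of Ruzsa's lower bound for the variance of an additive function \cite{Ruz}.

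A related model keeps each element of $\{1,\ldots,n\}$ independently with a given probability. Limit theorems for the logarithm of its lcm are in \cite{AKM}, and deviation principles in \cite{WYZ}.

We end with notation. The letter $p$ denotes a prime, and $\lambda_p(x)$ is the exponent of $p$ in $x$. Sums over $q$ run over prime powers $q=p^a\leq n$ with $a\geq1$. For $y\geq1$, the variable $X^{(y)}$ is uniform on $\{1,\ldots,\lfloor y\rfloor\}$, and $X=X^{(n)}$. The variables $\cG_j(p)$ and $\cG_j^{(n)}(p)$ are mutually independent, independent of the sample, and satisfy
\[
\P\{\cG_j(p)\geq a\}=p^{-a},\qquad \P\{\cG^{(n)}_j(p)\geq a\}=\pi_{p^a},\qquad\text{where }\pi_x:=\frac1n\Bigl\lfloor\frac nx\Bigr\rfloor .
\]
Thus $\cG^{(n)}_j(p)$ has the law of $\lambda_p(X)$. We write $M(p)$ and $S(p)$ for the maximum and the sum of $\cG_1(p),\ldots,\cG_k(p)$, and define $M_n(p)$ and $S_n(p)$ in the same way from the $\cG_j^{(n)}(p)$. A \emph{character} is one of the functions
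\[
\chi_{\tau,m}(z)=|z|^{i\tau}(z/|z|)^m,\qquad \chi_{\tau,m}(0)=0,\qquad \tau\in\R,\ m\in\Z.
\]
We write $Y_n\Rightarrow Y$ if $Y_n\to Y$ in distribution and $\P\{Y_n=0\}\to\P\{Y=0\}$. The second requirement is automatic if $Y\neq0$ a.s. By L\'evy's continuity theorem on $\CC\setminus\{0\}$, we have $Y_n\Rightarrow Y$ if and only if $\E\chi(Y_n)\to\E\chi(Y)$ for all characters $\chi$. Finally, $\cN$ is a standard normal variable independent of everything else.

\section{Main results}

We start with fixed $k$. For a multiplicative function $f$ and $r\in\R$, put
\[
B_{p,r}=\log\frac{|f(p)|}{p^r},\qquad \gamma_p=\frac{f(p)}{|f(p)|},
\]
with $B_{p,r}=-\infty$ and $\gamma_p=1$ if $f(p)=0$. Consider the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\sum_p\min(1,B_{p,r}^2)/p<\infty$;
\item $\sum_pB_{p,r}\1_{\{|B_{p,r}|\leq1\}}/p$ converges;
\item one of the following holds:
\begin{enumerate}[label=(c\arabic*)]
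\item $\sum_p(1-\gamma_p^m)/p$ converges for some $m\in\N$;
\item $\sum_p|\gamma_p^m-p^{it}|^2/p=\infty$ for all $m\in\N$ and $t\in\R$.
\end{enumerate}
\end{enumerate}
Together, (a) and (b) are the three series condition of \cite{BMR}. In case (c1), let $\UU$ be the group of $m$th roots of unity for the least such $m$. In case (c2), let $\UU$ be the unit circle. Let $\omega_p$ be a point of $\UU$ nearest to $\gamma_p$.

\begin{theorem}\label{thm:fixed}
Fix $k\in\N$, $r\in\R$ and a multiplicative function $f:\N\to\CC$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f(L_n(k))/n^{rk}$ has a limit in distribution which is not a.s.\ zero;
\item $f(L_n(k))/(X_1\cdots X_k)^r$ has a limit in distribution which is not a.s.\ zero;
\item conditions {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{enumerate}
The limits in {\rm(ii)} and {\rm(i)} are then, respectively,
\[
X_{f,\infty,k}:=\omega\prod_p\frac{f(p^{M(p)})}{(\omega_pp^r)^{S(p)}}\qquad\text{and}\qquad X_{f,\infty,k}\prod_{j=1}^kU_j^r .
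\]
Here the product over $p$ converges a.s., $\omega$ is uniform on $\UU$, the $U_j$ are uniform on $[0,1]$, and all factors are independent.

Moreover, there exist $b_n\in\CC\setminus\{0\}$ such that $f(L_n(k))/b_n$ has a limit in distribution which is not a.s.\ zero if and only if {\rm(a)} holds for some $r\in\R$.
\end{theorem}

\begin{remark}\label{rem:fixed}
For real $f$, condition (c1) holds with $m=2$, so the three series condition is necessary and sufficient. The limit, however, need not be the product in \cite{BMR}. For the Liouville function that product diverges, while $f(L_n(k))$ tends to a random sign. For complex $f$ the three series condition is not sufficient: the function $f(x)=x^{i}$ satisfies (a) and (b) with $r=0$, but not (c).
\end{remark}

We turn to large $k$. Put $Q=k\log k$, and let $h$ be the completely multiplicative function with $h(p)=1$ for $p\leq Q$ and $h(p)=f(p)$ for $p>Q$. Define
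\begin{equation}\label{eq:model}
X_{f,n,k}:=\prod_{p\leq Q}f\bigl(p^{M_n(p)}\bigr)\prod_{\substack{Q<p\leq n\\ f(p)\neq0}}f(p)^{M_n(p)-S_n(p)}\ \prod_{j=1}^kh(X_j).
\end{equation}
All the factors in \eqref{eq:model} are independent. The following is our main result.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for all $n\geq1$, all $k\geq3$, all multiplicative functions $f:\N\to\CC$ and all characters $\chi$,
\begin{equation}\label{eq:uniform}
\bigl|\E\chi\bigl(f(L_n(k))\bigr)-\E\chi(X_{f,n,k})\bigr|\leq C\,\frac{(\log\log k)^2}{\sqrt{\log k}}.
\end{equation}
\end{theorem}

The bound is optimal up to the power of $\log\log k$.

\begin{proposition}\label{prop:sharp}
For every large $k$ there are $n$, $f$ and $\chi$ for which the left-hand side of \eqref{eq:uniform} is at least $c/\sqrt{\log k}$, where $c>0$ is absolute.
\end{proposition}

Since characters are multiplicative, Theorem~\ref{thm:uniform} has an immediate consequence.

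\begin{corollary}\label{cor:equiv}
Let $k_n\to\infty$, let $f_n:\N\to\CC$ be multiplicative, and let $b_n\in\CC\setminus\{0\}$. Then $f_n(L_n(k_n))/b_n\Rightarrow Y$ if and only if $X_{f_n,n,k_n}/b_n\Rightarrow Y$.
\end{corollary}

For positive functions we can express the criterion through the values at prime powers. Let $k=k_n\to\infty$ and $f=f_n>0$. Given real numbers $r=r_n$, put
\begin{gather*}
B_p=\log\frac{h(p)}{p^r},\qquad \cB=\{p\in(Q,n]:|B_p|>k^{-1/8}\},\\
\sigma_n^2=k\Var\Bigl(r\log X+\sum_{p\leq n,\ p\notin\cB}B_p\lambda_p(X)\Bigr).
\end{gather*}
Let $m_p$ be an integer median of $M_n(p)$, and define independent variables
\[
\xi_p=\log\frac{f(p^{M_n(p)})}{f(p^{m_p})}\quad(p\leq Q),\qquad \xi_p=B_p\1_{\{M_n(p)\geq1\}}\quad(p\in\cB),
\]
with $\xi_p=0$ for all other primes. The counterpart of (a) is
\begin{equation}\label{eq:cond}
k\Bigl(r^2+\sum_{p\leq n}\frac{\min(1,B_p^2)}{p}\Bigr)=O(1),\qquad n\to\infty.
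\end{equation}

\begin{theorem}\label{thm:criterion}
Let $k_n\to\infty$, let $f_n$ be positive multiplicative functions, and let $\xi$ be a real random variable. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\log f_n(L_n(k_n))$, suitably centered, converges in distribution to $\xi$;
\item there are $r_n$ satisfying \eqref{eq:cond} such that $\sigma_n\cN+\sum_p\xi_p$, suitably centered, converges in distribution to $\xi$.
\end{enumerate}
These statements hold with $\xi$ standard normal if and only if there are $r_n$ satisfying \eqref{eq:cond} such that, for every $\varepsilon>0$,
\begin{equation}\label{eq:feller}
\sum_p\P\{|\xi_p|>\varepsilon\}\to0\qquad\text{and}\qquad\sigma_n^2+\sum_p\Var\bigl(\xi_p\1_{\{|\xi_p|\leq1\}}\bigr)\to1.
\end{equation}
\end{theorem}

\begin{remark}
Thus the dependence between different primes survives only in the number $\sigma_n^2$, and there it cannot be ignored. Suppose that $Q\leq\sqrt n$, and let $f_n(p^a)$ equal $e^{1/\sqrt k}$ for $p>\sqrt n$ and $1$ otherwise. With $r_n=0$, all $\xi_p$ vanish and $\sigma_n^2\to(1-\log2)\log2$. Independent exponents would give the variance $\log2$.
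\end{remark}

Our last statement gives the exact range of the central limit theorem for the lcm itself.

\begin{corollary}\label{cor:log}
Let $k_n\to\infty$. There are $a_n\in\R$ and $s_n>0$ such that $(\log L_n(k_n)-a_n)/s_n$ converges in distribution to $\cN$ if and only if $ne^{-k_n/n}/\log n\to\infty$.
\end{corollary}

For $k_n=o(n)$ the convergence is due to \cite{BIM}. That paper also gives the asymptotics of $s_n$ and a multidimensional version, which we do not address.

\section{Proofs}

We first treat fixed $k$. Say that a function $F$ on the primes, with $|F|\in\{0,1\}$, has \emph{type} $t\in\R$ if $\sum_p|F(p)-p^{it}|^2/p<\infty$. Types add under multiplication and change sign under conjugation. A function has at most one type, since $\sum_p|1-p^{it}|^2/p=\infty$ for $t\neq0$.

For multiplicative $F$ with $|F|\in\{0,1\}$, Hal\'asz's theorem (Theorem III.4.5 in \cite{Ten}) states that, as $x\to\infty$,
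\[
\frac1x\sum_{b\leq x}F(b)=\frac{x^{it}}{1+it}\prod_{p\leq x}\E\bigl\{F(p^{\cG_1(p)})p^{-it\cG_1(p)}\bigr\}+o(1)
\]
if $F$ has type $t$, and that the left-hand side tends to zero if $F$ has no type.

\begin{lemma}\label{lem:halasz}
Fix $k\in\N$, $s\in\R$ and a multiplicative $F$ with $|F|\in\{0,1\}$. If $F$ has type $t$, then
\[
\E\frac{F(L_n(k))}{(X_1\cdots X_k)^{is}}=\Bigl(\frac{n^{i(t-s)}}{1+i(t-s)}\Bigr)^k\prod_{p\leq n}\E\frac{F(p^{M(p)})}{p^{itS(p)}}+o(1).
\]
If $F$ has no type, the left-hand side tends to zero.
\end{lemma}

\begin{proof}
Fix $y$ and write $X_j=a_jb_j$, where the prime factors of $a_j$ are at most $y$ and those of $b_j$ exceed $y$. The $b_j$ are pairwise coprime outside an event of probability $O(k^2/y)$. Up to an error $O(k^2/y)$, the left-hand side is therefore
\[
\sum_{a_1,\ldots,a_k}F(\LCM(a_1,\ldots,a_k))\prod_{j=1}^k\frac{\mu(n/a_j)}{a_j^{1+is}},\qquad \mu(x):=\frac1x\sum_{\substack{b\leq x\\ p\mid b\,\Rightarrow\,p>y}}\frac{F(b)}{b^{is}}.
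\]
Since $|\mu|\leq1$ and $\sum1/a_j<\infty$, we may apply Hal\'asz's theorem term by term. If $F$ has no type, the sum tends to zero.

Otherwise, let $E_p$ be the $p$th factor in the statement, and $e_p$ the same factor for $k=1$. For fixed $a$ we have $\prod_{n/a<p\leq n}e_p\to1$. Hence the sum equals
\[
\Bigl(\frac{n^{i(t-s)}}{1+i(t-s)}\Bigr)^k\prod_{p\leq y}E_p\prod_{y<p\leq n}e_p^k+o(1).
\]
The variables with means $E_p$ and $e_p^k$ coincide unless two of the $\cG_j(p)$ are nonzero. Thus $|E_p-e_p^k|\leq k^2/p^2$, and we conclude by letting $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\emph{Step 1: necessity of {\rm(a)} for some exponent.} Suppose that, for some $s\in\R$ and $b_n\neq0$, the variables $Y_n=f(L_n(k))/(b_n(X_1\cdots X_k)^s)$ have a limit which is not a.s.\ zero. Then $\liminf\P\{|\log|Y_n||\leq C\}>0$ for some $C>0$. The inequality
\[
C\int_{-1/C}^{1/C}(1-C|\tau|)e^{i\tau x}\,d\tau\geq\tfrac12\1_{\{|x|\leq C\}}
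\]
and Fatou's lemma give $\varepsilon>0$ and a bounded set $E$ of positive measure on which $\limsup|\E\chi_{\tau,0}(Y_n)|\geq\varepsilon$. By Lemma~\ref{lem:halasz}, for $\tau\in E$ the function $\chi_{\tau,0}\circ f$ has a type $t(\tau)$, and $|t(\tau)-s\tau|\leq1/\varepsilon$.

The numbers $\tau$ for which a type exists form a group, on which $t(\cdot)$ is additive. By Steinhaus's theorem, $E-E$ is a neighborhood of zero. So the group is $\R$, and $t(\cdot)$ is bounded near zero. Hence $t(\tau)=r'\tau$ for some $r'\in\R$.

The series $\sum_p|\chi_{\tau,0}(f(p)p^{-r'})-1|^2/p$ now converges for every $\tau$, so it is bounded on some bounded set $E'$ of positive measure. By continuity and the Riemann--Lebesgue lemma, $\int_{E'}|e^{i\tau B}-1|^2d\tau\gg\min(1,B^2)$. Integrating over $E'$ gives (a) with $r'$ in place of $r$.

\emph{Step 2: a limit theorem under {\rm(a)}.} Assume (a) with exponent $r'$. The integers $m$ for which $(\gamma_p^m)_p$ has a type form a group $d\Z$, with $d\geq0$. If $d\geq1$, let $\UU$ be the group of $d$th roots of unity and let $dt$ be the type of $(\gamma_p^d)_p$. We can write
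\[
\gamma_p=\omega_pp^{it}e^{i\vartheta_p},\qquad \omega_p\in\UU,\quad|\vartheta_p|\leq\pi/d,\quad\sum_p\vartheta_p^2/p<\infty.
\]
If $d=0$, let $\UU$ be the circle, $\omega_p=\gamma_p$ and $t=\vartheta_p=0$. Put
\[
z=r'+it,\quad\beta_p=B_{p,r'}\1_{\{|B_{p,r'}|\leq1\}}+i\vartheta_p,\quad A_n=\sum_{p\leq n}\frac{\beta_p}p,\quad T_p=\frac{f(p^{M(p)})}{(\omega_pp^z)^{S(p)}}.
\]
By the Borel--Cantelli lemma, a.s.\ $T_p=\exp(\beta_p\1_{\{S(p)=1\}})$ for all large $p$. We have $\sum|\beta_p|^2/p<\infty$ and $\P\{S(p)=1\}=k/p+O(p^{-2})$. So the series $\sum_p\beta_p(\1_{\{S(p)=1\}}-k/p)$ converges a.s., and so does the product $T=\prod_pT_pe^{-k\beta_p/p}$. Moreover $\P\{T\neq0\}>0$, because the numbers $\P\{T_p=0\}$ are summable and smaller than~$1$.

We claim that for every $s\in\R$,
\begin{equation}\label{eq:general}
\frac{f(L_n(k))}{(X_1\cdots X_k)^s\,n^{(z-s)k}e^{kA_n}}\Rightarrow Y^{(s)}:=\omega\,T\prod_{j=1}^kU_j^{z-s}.
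\end{equation}
Let $\chi=\chi_{\tau,m}$. If $m\notin d\Z$, then $\chi\circ f$ has no type and $\E\chi(\omega)=0$. If $m\in d\Z$, then $\chi=1$ on $\UU$ and $\chi\circ f$ has type $t'=r'\tau+mt$. In this case $\chi(x^z)=x^{it'}$ for $x>0$, and $\E\chi(U_j^{z-s})=1/(1+i(t'-s\tau))$. In both cases Lemma~\ref{lem:halasz} gives the convergence of the means of $\chi$. This proves \eqref{eq:general} and, with Step~1, the last assertion of the theorem.

\emph{Step 3: {\rm(iii)} implies {\rm(i)} and {\rm(ii)}.} Take $r'=r$. In case (c2) we have $d=0$. In case (c1), the sequence $(\gamma_p^m)_p$ has type $0$, so $d\geq1$, $d\mid m$ and $t=0$. Then
\begin{equation}\label{eq:phase}
1-\gamma_p^m=-im\vartheta_p+O_m(\vartheta_p^2),\qquad m\in d\Z.
\end{equation}
Hence $\sum\vartheta_p/p$ converges, and $d$ is the least $m$ in (c1). In both cases $z=r$ and $A_n$ converges. Now \eqref{eq:general} with $s=0$ and $s=r$ gives the stated limits.

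\emph{Step 4: each of {\rm(i)} and {\rm(ii)} implies {\rm(iii)}.} Let $s=0$ or $s=r$ accordingly. By Step~1, relation \eqref{eq:general} holds with some $r'$. By assumption, its left-hand side multiplied by $c_n=n^{(z-r)k}e^{kA_n}$ also has a limit which is not a.s.\ zero. Hence $(c_n)$ is bounded away from $0$ and $\infty$, and $cY^{(s)}$ has the same law for all limit points $c$ of $(c_n)$. In particular $|c_n|$ converges to a positive number. As $A_n=O(\log\log n)$, this forces $r'=r$ and (b).

If $d=0$, then (c2) holds. Let $d\geq1$. We show that $\E\chi_{0,m}(Y^{(s)})\neq0$ for some $m\in d\N$. The numbers $\E\chi_{0,dj}(\prod_{p\leq2k}T_p)$, $j\in\Z$, are the Fourier coefficients of a nonzero discrete measure on the circle, so they do not vanish for all $j\geq1$. Fix $m=dj$ accordingly. For $p>2k$ we have $\P\{T_p=1\}>1/2$, so $\E\chi_{0,m}(T_p)\neq0$. The tails of the product $T$ tend to $1$ a.s., and therefore $\E\chi_{0,m}(Y^{(s)})\neq0$.

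It follows that $\chi_{0,m}(c_n)=\exp(imk(t\log n+\Im A_n))$ converges. The increments of $t\log n+\Im A_n$ tend to zero, so this sequence converges too. Thus $t=0$ and $\sum\vartheta_p/p$ converges, and \eqref{eq:phase} gives (c1).
\end{proof}

The proof of Theorem~\ref{thm:uniform} uses three known results on a single random integer. Implied constants are now absolute. Let $\eta$ be real and completely additive, and put $A(y)=\sum_{p\leq y}\eta(p)/p$. The Tur\'an--Kubilius inequality and its fourth moment version \cite{Ell80} give
\begin{equation}\label{eq:TK}
\E|\eta(X^{(y)})-A(y)|^{\nu}\ll\Bigl(\sum_{p\leq y}\frac{\eta(p)^2}p\Bigr)^{\nu/2}+\sum_{p\leq y}\frac{\eta(p)^\nu}p,\qquad\nu\in\{2,4\}.
\end{equation}
Ruzsa's inequality \cite{Ruz}, see also \cite{Hil}, gives
\begin{equation}\label{eq:ruzsa}
\Var\eta(X)\gg\min_{r\in\R}\Bigl(r^2+\sum_{p\leq n}\frac{(\eta(p)-r\log p)^2}p\Bigr).
\end{equation}
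Kubilius's fundamental lemma (Chap.~3 in \cite{Ell}) says that if $\delta_n\to0$, then the total variation distance between $(\lambda_p(X))_{p\leq n^{\delta_n}}$ and $(\cG_1(p))_{p\leq n^{\delta_n}}$ tends to zero.

We also need some elementary bounds. First, $\E\log^4(y/X^{(y)})\ll1$. Next, keeping only the primes $p\leq e^{1/|t|}$ shows that
\begin{equation}\label{eq:twist}
\sum_{p\leq y}\frac{|1-p^{it}|^2}p\gg\min(1,t^2\log^2y),\qquad|t|\leq1,\ y\geq2.
\end{equation}
Finally, the numbers $\ell_q:=1+\sum_{n/q<p\leq n}1/p$ satisfy, by Mertens' theorem,
\begin{equation}\label{eq:ell}
\ell_q\ll1\ \text{ for }q\leq\sqrt n,\qquad\ell_q\ll\log\log(16q),\qquad\sum_{\sqrt n<q\leq n}\frac{\ell_q^2}q\ll1.
\end{equation}
For the last bound, note that the $q>\sqrt n$ with $\log(2n/q)\asymp2^{-j}\log n$ have $\ell_q\ll j+1$, and that their reciprocals sum to $O(2^{-j})$.

The next lemma is the arithmetic core of the argument. For a completely multiplicative $H$ with $|H|\in\{0,1\}$, put
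\[
D_t(H)=t^2+\sum_{p\leq n}\frac{|H(p)-p^{it}|^2}p,\qquad D(H)=\min_{t\in\R}D_t(H).
\]

\begin{lemma}\label{lem:one}
For all such $H$, all $t\in\R$ and all $q\leq n$,
\begin{gather}
\E\bigl\{|H(X)-\E H(X)|\1_{\{q\mid X\}}\bigr\}\ll\frac1q\Bigl(|H(q)-q^{it}|+\sqrt{\ell_q\min(1,D_t(H))}\Bigr),\label{eq:multiples}\\
1-|\E H(X)|\gg\min(1,D(H)).\label{eq:stability}
\end{gather}
\end{lemma}

\begin{proof}
Given $t$, define a completely additive $\eta$ by $H(p)=p^{it}e^{i\eta(p)}$ and $|\eta(p)|\leq\pi$, with $\eta(p)=0$ if $H(p)=0$. Then $\sum_{p\leq n}\eta(p)^2/p\ll D_t(H)$.

For \eqref{eq:multiples} we may assume $D_t(H)\leq1$. Conditionally on $q\mid X$, the variable $X$ has the law of $qX'$ with $X'=X^{(n/q)}$. With $c=n^{it}e^{iA(n)}$,
\[
|H(qX')-c|\leq|H(q)-q^{it}|+\1_{\{H(X')=0\}}+\Bigl|t\log\frac{qX'}n\Bigr|+|\eta(X')-A(n)|.
\]
The Cauchy--Schwarz inequality gives $|A(n)-A(n/q)|^2\ll\ell_qD_t(H)$. Together with \eqref{eq:TK}, this shows that the last three terms have mean $O(\sqrt{\ell_qD_t(H)})$. The same computation with $q=1$ gives $|\E H(X)-c|\ll\sqrt{D_t(H)}$, and \eqref{eq:multiples} follows.

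We prove \eqref{eq:stability} in three steps.

\emph{Step 1: removing the zeros.} Let $\beta$ be the sum of $1/p$ over the primes $p\leq n$ with $H(p)=0$. The number of such primes dividing $X$ has mean at least $\beta/2$ and second moment at most $\beta+\beta^2$. Hence $\min(1,\beta)\ll\P\{H(X)=0\}\leq1-|\E H(X)|$. Replacing these values $H(p)$ by $1$ changes $D(H)$ by $O(\beta)$ and at most doubles $1-|\E H(X)|$. So we may assume $|H|=1$.

\emph{Step 2: small values of $D=D(H)$.} Choose $t$ with $D_t(H)=D$. Let $X'$ be an independent copy of $X$, and put $\Theta=t\log(X/X')+\eta(X)-\eta(X')$. Since $|e^{ix}-1|\leq|x|$, inequality \eqref{eq:ruzsa} applied to $t\log+\eta$ gives $\E\Theta^2\gg D$.

Write $\Theta=\Theta_1+\Theta_2$, where $\Theta_2$ is the contribution to $\eta(X)-\eta(X')$ of the primes with $|\eta(p)|>D^{1/6}$. Their reciprocals sum to $O(D^{2/3})$. If $N$ counts them in $XX'$ with multiplicity, then $|\Theta_2|\leq\pi N$ and $\E N(N-1)\ll D^{4/3}$. By \eqref{eq:TK}, $\E\Theta_1^4\ll D^{4/3}$. If $|\Theta|>4$, then $N\geq2$ or $|\Theta_1|>4-\pi$, so $\Theta^2\1_{\{|\Theta|>4\}}\ll\Theta_1^4+N(N-1)$. Therefore
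\[
1-|\E H(X)|^2=\E(1-\cos\Theta)\gg\E\Theta^2\1_{\{|\Theta|\leq4\}}=\E\Theta^2-O(D^{4/3}).
\]
This proves \eqref{eq:stability} when $D$ is below a small absolute constant.

\emph{Step 3: the remaining values.} It now suffices to show that $D(H)\to0$ along every sequence of pairs $(n,H)$ with $|\E H(X)|\to1$. Write $Y\approx Y'$ if $\E|Y-Y'|\to0$. Then $H(X)\approx c$ for some numbers $c$ with $|c|=1$. If $n$ stays bounded, the claim follows from $H(1)=1$. So let $n\to\infty$.

For $u\in[0,1]$, let $P_u$ be a uniformly chosen prime in $[n^u/2,n^u]$, with $P_u=1$ if $n^u<2$. Put $\phi(u)=\E H(P_u)$ and $\psi(u)=\E H(X^{(n^u)})$. Let $w$ be uniform on $[0,1]$, and let $(u,v)$ be uniform on the triangle $u,v\geq0$, $u+v\leq1$. Consider the integers
\[
P_w\,X^{(n^{1-w})}\qquad\text{and}\qquad P_u\,P_v\,X^{(n^{1-u-v})},
\]
whose factors are conditionally independent. Both are at most $n$. Discard the event, of probability $O(1/\log n)$, that some factor $P$ equals $1$. By Chebyshev's estimates, the two integers then take a given value $x$ with probabilities
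\[
\ll\frac1n\sum_{p\mid x}\frac{\log p}{\log n}\leq\frac1n\qquad\text{and}\qquad\ll\frac1n\sum_{pp'\mid x}\frac{\log p\log p'}{\log^2n}\leq\frac1n.
\]
So $H\approx c$ at both integers. Taking conditional expectations, we get
\[
H(P_w)\psi(1-w)\approx c,\qquad\phi(w)\psi(1-w)\approx c,\qquad\phi(u)\phi(v)\psi(1-u-v)\approx c.
\]
As $u+v$ has a bounded density, it follows that
\[
H(P_w)\approx\phi(w),\qquad\phi(u)\phi(v)\approx\phi(u+v).
\]

We now use the Fourier argument from linearity testing \cite{BCHKS}. By Markov's inequality, choose $T\leq1$ with $T\to1$ and $\int_0^T|\phi(x)\phi(T-x)-\phi(T)|\,dx\to0$. Then $|\phi(T)|\to1$. The function $\phi_1(x)=\phi(x)e^{-ix\arg\phi(T)/T}$ satisfies the same approximate functional equation as $\phi$, and also $\phi_1(T-x)\approx\overline{\phi_1(x)}$ for $x$ uniform on $[0,T]$. For $(x,y)$ uniform on the part of $[0,T]^2$ where $x+y>T$, we obtain
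\[
\overline{\phi_1(x)\phi_1(y)}\approx\phi_1(T-x)\phi_1(T-y)\approx\phi_1(2T-x-y)\approx\overline{\phi_1(x+y-T)}.
\]
Thus $\phi_1(x)\phi_1(y)\approx\phi_1(x+y)$ on the group $\R/T\Z$. In terms of Fourier coefficients, this gives $\sum_j\widehat\phi_1(j)|\widehat\phi_1(j)|^2\to1$. Since $\sum_j|\widehat\phi_1(j)|^2\leq1$, we get $\sup_j\Re\widehat\phi_1(j)\to1$. Hence $H(P_w)\approx n^{itw}$ for some real numbers $t$.

Put $G(x)=H(x)x^{-it}$. The substitution $n^w=pe^s$ yields
\[
\sum_{p\leq n/2}\frac{\log p}{p\log n}\int_0^{\log2}|G(p)-e^{its}|\,ds\to0.
\]
Each integral is $\gg\min(1,|t|)$, so $t\to0$. Consequently $|\E G(X)|\to1$, and $\sum_{n^\delta<p\leq n}|G(p)-1|/p\to0$ if $\delta\to0$ slowly enough. The primes $p>n^\delta$ therefore change $\E G(X)$ by $o(1)$, and Kubilius's lemma gives
\[
\prod_{p\leq n^\delta}\Bigl|\frac{1-1/p}{1-G(p)/p}\Bigr|\to1.
\]
Finally, $|1-G(p)/p|^2=(1-1/p)^2+|1-G(p)|^2/p$. So $\sum_{p\leq n^\delta}|1-G(p)|^2/p\to0$, and $D_t(H)\to0$.
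\end{proof}

Two elementary lemmas prepare the replacement argument. Put
\[
u_q(j)=\P\{q\nmid L_n(j)\}=(1-\pi_q)^j,\qquad w_q(j)=u_q(j)(1-u_q(j)),
\]
and note that $1/(2q)\leq\pi_q\leq1/q$ for $q\leq n$.

\begin{lemma}\label{lem:max}
Let $M=\lambda_p(L_n(j))$. For every $\phi:\N\cup\{0\}\to\CC$,
\begin{equation}\label{eq:increments}
\sum_{a\geq1}|\phi(a)-\phi(a-1)|^2w_{p^a}(j)\leq6\Var\phi(M).
\end{equation}
If $m$ is an integer median of $M$, then $\P\{M=m\}\geq1/5$ and $\E(M-m)^4\ll\Var M$.
\end{lemma}

\begin{proof}
Let $x=\P\{M<a\}$ and $y=\P\{M\leq a\}$. Since $\pi_{p^{a+1}}\leq\pi_{p^a}/2$, we have $y\geq\sqrt x$. Hence $y(1-y)\leq y-x$ and $x(1-x)\leq2(y-x)$, so that $w_{p^a}(j)+w_{p^{a+1}}(j)\leq3\P\{M=a\}$. With $c=\E\phi(M)$, the bound $|\phi(a)-\phi(a-1)|^2\leq2|\phi(a)-c|^2+2|\phi(a-1)-c|^2$ now gives \eqref{eq:increments}.

For $a=m$ we have $x\leq1/2$ and $y-x\geq\max(1/2,\sqrt x)-x\geq1/5$. Further, $x\leq y/2$ if $y\leq1/2$, and $1-y\leq\frac23(1-x)$ if $x\geq1/2$. So both tails of $M-m$ decay geometrically, and $\E(M-m)^4\ll\P\{M\neq m\}\leq5\Var M$.
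\end{proof}

\begin{lemma}\label{lem:step}
Let $|H|\leq1$ and $|\psi_p|\leq1$, and suppose that $|\psi_p(a)-\psi_p(a-1)|\leq z_{p^a}$. Then
\begin{multline*}
\Bigl|\E\Bigl\{H(X)\prod_{p\leq n}\psi_p(\lambda_p(X))\Bigr\}-\E H(X)\prod_{p\leq n}\E\psi_p(\lambda_p(X))\Bigr|\\
\leq\Bigl(\sum_q\frac{z_q}q\Bigr)^2+\sum_qz_q\,\E\bigl\{|H(X)-\E H(X)|\1_{\{q\mid X\}}\bigr\}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $\Psi=\prod_p\psi_p(\lambda_p(X))$, $\Psi_0=\prod_p\psi_p(0)$ and $\Delta_p=\psi_p(\lambda_p(X))-\psi_p(0)$. Then $|\Delta_p|\leq\sum_az_{p^a}\1_{\{p^a\mid X\}}$. Telescoping once, and then twice, gives
\[
|\Psi-\Psi_0|\leq\sum_p|\Delta_p|,\qquad\Bigl|\Psi-\Psi_0-\sum_p\Delta_p\prod_{p'\neq p}\psi_{p'}(0)\Bigr|\leq\sum_{p<p'}|\Delta_p\Delta_{p'}|.
\]
The first inequality bounds $\E H\Psi-\E H\,\E\Psi=\E(H-\E H)(\Psi-\Psi_0)$ by the second term in the statement. The right-hand side of the second inequality has mean at most $\frac12(\sum_qz_q/q)^2$. The same is true when the $\lambda_p(X)$ are replaced by the $\cG_1^{(n)}(p)$, and this replacement preserves each $\E\Delta_p$. So $|\E\Psi-\prod_p\E\psi_p(\lambda_p(X))|\leq(\sum_qz_q/q)^2$.
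\end{proof}

Now fix $n$ and a large $k$, and put
\[
q_0=\frac k{\log^2k},\qquad\varepsilon_k=\frac{\log\log k}{\sqrt{\log k}},\qquad\cT=\{q=p^a:\ p\leq Q,\ q_0<q\leq n\}.
\]
Let $H$ be completely multiplicative, with $|H|\in\{0,1\}$ and $H(p)=1$ for $p\leq Q$. For $p\leq Q$, let $\phi_p$ be functions with $|\phi_p|\leq1$ whose increments $\theta_{p^a}:=|\phi_p(a)-\phi_p(a-1)|$ vanish for $p^a\leq\min(q_0,n)$. For a sample size $k'\in[k/2,k]$, define
\[
W_p(a_1,\ldots,a_{k'})=\begin{cases}\phi_p(\max_ia_i),&p\leq Q,\\ H(p)^{\max_ia_i-\sum_ia_i},&p>Q,\ H(p)\neq0,\\ 1,&p>Q,\ H(p)=0.\end{cases}
\]
For $0\leq j\leq k'$, we replace the first $j$ sample points by independent exponents:
\begin{multline*}
\Phi_j=(\E H(X))^j\ \E\Bigl\{\prod_{i=j+1}^{k'}H(X_i)\\
\times\prod_{p\leq n}W_p\bigl(\cG^{(n)}_1(p),\ldots,\cG^{(n)}_j(p),\lambda_p(X_{j+1}),\ldots,\lambda_p(X_{k'})\bigr)\Bigr\}.
\end{multline*}

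\begin{lemma}\label{lem:replace}
Put $\rho=\min(1,D(H))$ and $\delta=k^{-1}\sum_{q\in\cT}\theta_q^2w_q(k')$. Then
\[
|\Phi_j-\Phi_{j+1}|\ll\varepsilon_k(\rho+\delta),\qquad0\leq j<k'.
\]
\end{lemma}

\begin{proof}
Choose $t$ with $D_t(H)=D(H)$, and put $\kappa_q=\sqrt{\log\log k}\,(1+\log q/\log k)$. We have $|q^{it}-1|\ll\kappa_q\sqrt\rho$. Indeed, $t=0$ if $Q\geq n$. If $Q<n$ and $\rho$ is below a small constant, then \eqref{eq:twist} with $y=Q$ gives $|t|\log Q\ll\sqrt\rho$. For larger $\rho$ the bound is trivial. By \eqref{eq:multiples} and \eqref{eq:ell}, it follows that
\begin{equation}\label{eq:E1}
\E\bigl\{|H(X)-\E H(X)|\1_{\{q\mid X\}}\bigr\}\ll\frac{|H(q)-1|+\kappa_q\sqrt\rho}q.
\end{equation}
Since $\sum_{Q<p\leq n}|H(p)-p^{it}|^2/p^2\ll\rho/Q$, we also get
\begin{equation}\label{eq:E2}
R:=\sum_{Q<p\leq n}\frac k{p^2}\bigl(|H(p)-1|^2+\kappa_p^2\rho\bigr)\ll\frac{k\log\log k}Q\,\rho\ll\varepsilon_k^2\rho.
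\end{equation}
The reciprocals of the primes in $(q_0,Q]$ sum to $O(\log\log k/\log k)$. The higher prime powers contribute $O(k^{-1/3})$ to the next sum, so
\begin{equation}\label{eq:sparse}
\sum_{q\in\cT}\kappa_q^2/q\ll\varepsilon_k^2.
\end{equation}
Write $u_q=u_q(k')$ and $w_q=w_q(k')$. We have $u_q/(1-u_q)\leq1/(k'\pi_q)\leq4q/k$. This gives $u_q/q\ll w_q/q_0$ on $\cT$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:E3}
\sum_{q\in\cT}\frac{\theta_qu_q\kappa_q}q\leq(k\delta)^{1/2}\Bigl(\sum_{q\in\cT}\frac{\kappa_q^2u_q}{q^2(1-u_q)}\Bigr)^{1/2}\ll\varepsilon_k\sqrt\delta.
\end{equation}

Condition on the $k'-1$ points other than the $(j+1)$st. For $q=p^a$, let $J_q$ be the indicator that all their exponents at $p$ are smaller than $a$. Apply Lemma~\ref{lem:step}, taking for $\psi_p$ the function $W_p$ of its $(j+1)$st argument. We may take
\[
z_q=\theta_qJ_q\quad(p\leq Q),\qquad z_q=|H(p)-1|(1-J_q)\quad(p>Q).
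\]
It remains to average the two terms of Lemma~\ref{lem:step}. We have $\E J_q\leq2u_q$ and $\E(1-J_q)\leq k/q$. Also $H(q)=1$ on $\cT$, while $|H(p^a)-1|\leq a|H(p)-1|$ and $\kappa_{p^a}\leq a\kappa_p$. By \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3}, the second term has mean
\[
\ll\sqrt\rho\sum_{q\in\cT}\frac{\theta_qu_q\kappa_q}q+R\ll\varepsilon_k\sqrt{\rho\delta}+\varepsilon_k^2\rho.
\]

For the first term, write $\sum_qz_q/q=\alpha_1+\alpha_2$ according as $p\leq Q$ or $p>Q$. Let $q,q'\in\cT$ be coprime. A point of either kind is divisible by neither with probability at most $(1-\pi_q)(1-\pi_{q'})(1+4q_0^{-2})$. Hence $\E J_qJ_{q'}\ll u_qu_{q'}$. For the powers of a single prime, the Cauchy--Schwarz inequality gives $(\sum_az_{p^a}/p^a)^2\leq2q_0^{-1}\sum_az_{p^a}^2/p^a$. Therefore
\[
\E\alpha_1^2\ll\Bigl(\sum_{q\in\cT}\frac{\theta_qu_q}q\Bigr)^2+\frac1{q_0}\sum_{q\in\cT}\frac{\theta_q^2u_q}q\ll\varepsilon_k^2\delta+\frac{k\delta}{q_0^2}\ll\varepsilon_k^2\delta.
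\]
Finally, $\alpha_2\leq2\sum_{Q<p\leq n}z_p/p$, and $\E(1-J_p)(1-J_{p'})\leq k^2/(pp')$ for $p\neq p'$ by a union bound. So
\[
\E\alpha_2^2\ll\Bigl(\sum_{Q<p\leq n}\frac{k|H(p)-1|}{p^2}\Bigr)^2+\sum_{Q<p\leq n}\frac{k|H(p)-1|^2}{p^3}\ll R.\qedhere
\]
\end{proof}

If $k(\rho+\delta)$ is large, we cannot afford to replace all the sample points. In that case we replace just enough of them to see that the expectation is small.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that $k$ is large. Put $F=\chi\circ f$, $H=\chi\circ h$ and $k'=k$. For $p\leq Q$, let $\phi_p(a)=F(p^{\max(a,a_p)})$, where $a_p\geq0$ is the largest exponent with $p^{a_p}\leq\min(q_0,n)$.

Some $q\leq\min(q_0,n)$ fails to divide $L_n(k)$ with probability at most $q_0e^{-k/(2q_0)}$, and the same bound holds for the independent exponents. Some $X_j$ is divisible by the square of a prime $p>Q$ with probability $O(k/Q)$. Outside these events, the variables averaged in $\Phi_0$ and $\Phi_k$ are those in the theorem. Hence
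\[
\E\chi(f(L_n(k)))=\Phi_0+O(1/\log k),\qquad\E\chi(X_{f,n,k})=\Phi_k+O(1/\log k).
\]
Let $K=C_0\log\log k$, where $C_0$ is a large constant. We must show that $|\Phi_0-\Phi_k|\ll\varepsilon_kK$. If $k(\rho+\delta)\leq4K$, this follows from Lemma~\ref{lem:replace}.

Otherwise let $m=\lceil K/(\rho+\delta)\rceil\leq k/2$. Since $w_q(k)\leq k/q$, the bound \eqref{eq:sparse} gives $\delta\leq1$. So $K\leq m(\rho+\delta)\leq K+2$, and Lemma~\ref{lem:replace} gives $|\Phi_0-\Phi_m|\ll\varepsilon_kK$. It now suffices to prove that, for an absolute $c>0$,
\begin{equation}\label{eq:small}
|\Phi_k|+|\Phi_m|\ll e^{-cK}+\varepsilon_kK.
\end{equation}

Any variable with $|W|\leq1$ satisfies $|\E W|\leq e^{-\Var W/2}$. By \eqref{eq:stability}, $|\E H(X)|\leq e^{-c_1\rho}$ with $c_1>0$ absolute. Then \eqref{eq:increments} gives $|\Phi_k|\leq e^{-c_1k\rho-k\delta/12}$, which is acceptable.

For $\Phi_m$, condition on $X_{m+1},\ldots,X_k$, and let $J_q$ be the indicator that $q$ divides none of them. The $W_p$ are conditionally independent. For $p\leq Q$, the variable $W_p$ is a function of $\max_{i\leq m}\cG_i^{(n)}(p)$ with increments $\theta_qJ_q$. So \eqref{eq:increments} gives
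\begin{equation}\label{eq:hybrid}
|\Phi_m|\leq e^{-c_1m\rho}\ \E\exp\Bigl(-\sum_{q\in\cT}b_qJ_q\Bigr),\qquad b_q=\frac{\theta_q^2w_q(m)}{12}.
\end{equation}
It also gives $\sum_ab_{p^a}\leq1/2$ for every $p$. By concavity of $j\mapsto1-u_q(j)$,
\[
\sum_{q\in\cT}b_qu_q(k-m)=\frac1{12}\sum_{q\in\cT}\theta_q^2u_q(k)(1-u_q(m))\geq\frac{m\delta}{12}.
\]
Decrease the $b_q$ so that the left-hand side equals $m\delta/12$. The inequality in \eqref{eq:hybrid} remains true.

We estimate the expectation in \eqref{eq:hybrid} by a second use of Lemma~\ref{lem:replace}. This time take $k'=k-m$, $H\equiv1$ and $\phi_p(a)=\exp(-\sum_{a'>a}b_{p^{a'}})$, with $b_q=0$ outside $\cT$. The increments are at most $b_q$. Replacing all $k'$ points therefore costs
\[
\ll\varepsilon_k\sum_qb_q^2w_q(k')\leq\varepsilon_k\sum_qb_qu_q(k')\ll\varepsilon_kK.
\]
After the replacement the expectation factorizes over the primes. As $e^{-x}\leq1-x/2$ on $[0,1]$, it is at most
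\[
\prod_{p\leq Q}\Bigl(1-\frac12\sum_ab_{p^a}u_{p^a}(k')\Bigr)\leq e^{-m\delta/24}.
\]
Thus $|\Phi_m|\ll e^{-c_1m\rho-m\delta/24}+\varepsilon_kK$, which proves \eqref{eq:small}.
\end{proof}

In the next two proofs we use the following bound. If $p>Q$ and $Z_p$ is either $S_n(p)-M_n(p)$ or $S_n(p)-\1_{\{M_n(p)\geq1\}}$, then
\begin{equation}\label{eq:trimmed}
\P\{Z_p\neq0\}\leq\E Z_p^2\leq\E S_n(p)(S_n(p)-1)\ll k^2/p^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Implied constants may now depend on the given sequences.

\emph{Step 1: {\rm(i)} implies \eqref{eq:cond} for some $r_n$.} There is $\tau_0>0$ such that $|\E f(L_n(k))^{i\tau}|\geq1/2$ for all $\tau\in[0,\tau_0]$ and all large $n$. By Theorem~\ref{thm:uniform}, $|\E h(X)^{i\tau}|^k\geq1/3$ for large $n$. By \eqref{eq:stability}, there are $t(\tau)$ with $D_{t(\tau)}(h^{i\tau})\ll1/k$, uniformly on $[0,\tau_0]$.

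Put $r=t(\tau_0)/\tau_0$ and $e(\tau)=t(\tau)-r\tau$. Let $\tau+\tau'\leq\tau_0$ and $s=e(\tau+\tau')-e(\tau)-e(\tau')$. Minkowski's inequality gives $D_s(1)\ll1/k$. By \eqref{eq:twist}, $|s|\leq\Delta$ for some $\Delta\ll1/(\sqrt k\log n)$ independent of $\tau$ and $\tau'$.

The function $e$ is bounded and $e(\tau_0)=0$. We have $2|e(\tau)|\leq|e(2\tau)|+\Delta$ for $\tau\leq\tau_0/2$, and $|e(\tau)|\leq|e(\tau_0-\tau)|+\Delta$ for all $\tau$. These imply $\sup|e|\leq3\Delta$. Since $\sum_{p\leq n}(\log p)^2/p\ll\log^2n$, we obtain
\[
D_{r\tau}(h^{i\tau})=r^2\tau^2+\sum_{p\leq n}\frac{|e^{i\tau B_p}-1|^2}p\ll\frac1k,\qquad0\leq\tau\leq\tau_0.
\]
Integrating over $\tau$ gives \eqref{eq:cond}.

\emph{Step 2: comparison under \eqref{eq:cond}.} We show that there are $a_n\in\R$ such that, for each fixed $\tau$,
\begin{equation}\label{eq:compare}
\E f(L_n(k))^{i\tau}=\E\exp\Bigl(i\tau\Bigl(a_n+\sigma_n\cN+\sum_p\xi_p\Bigr)\Bigr)+o(1).
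\end{equation}
With Step~1, this proves that (i) and (ii) are equivalent.

Since $|r|\ll k^{-1/2}$, for large $n$ we have $|B_p|=|r|\log p\leq k^{-1/8}$ for all $p\leq Q$. If $Q<n$, condition \eqref{eq:cond} then gives $kr^2\log^2Q\ll1$. Let $\Theta$ be the variable in the definition of $\sigma_n^2$. By \eqref{eq:TK}, $\sigma_n^2\ll1$ and $\E(\Theta-\E\Theta)^4\ll k^{-5/4}$. Hence $\E|\Theta-\E\Theta|^3=o(1/k)$, and
\[
(\E e^{i\tau\Theta})^k=e^{i\tau k\E\Theta-\tau^2\sigma_n^2/2}+o(1).
\]

We have $e^{i\tau\Theta}=H(X)$, where $H$ is completely multiplicative, $D_{r\tau}(H)\ll1/k$, and $H(p)=p^{ir\tau}$ for $p\in\cB$. Moreover
\[
h(X)^{i\tau}=H(X)\prod_{p\in\cB}e^{i\tau B_p\lambda_p(X)}.
\]
Let $\sum'$ run over the powers $q\leq n$ of the primes in $\cB$. By \eqref{eq:cond}, $\sum'1/q\ll k^{-3/4}$. Then $\sum'\ell_q/q\to0$ by \eqref{eq:ell} and the Cauchy--Schwarz inequality. With $z_q=|e^{i\tau B_p}-1|$, we have $\sum'z_q^2/q\ll1/k$, and hence $\sum'z_q\sqrt{\ell_q}/q=o(k^{-1/2})$. Lemma~\ref{lem:step} and \eqref{eq:multiples} now give
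\[
\E h(X)^{i\tau}=\E e^{i\tau\Theta}\prod_{p\in\cB}\E e^{i\tau B_p\lambda_p(X)}+o(1/k).
\]
Raising to the power $k$, we get
\[
(\E h(X)^{i\tau})^k=e^{i\tau k\E\Theta-\tau^2\sigma_n^2/2}\prod_{p\in\cB}\E e^{i\tau B_pS_n(p)}+o(1).
\]

To deduce \eqref{eq:compare} from Theorem~\ref{thm:uniform}, we must replace $S_n(p)$ here by $\1_{\{M_n(p)\geq1\}}$ and remove the middle product in \eqref{eq:model}. Each operation changes the exponent by a sum $\sum_{Q<p\leq n}c_pZ_p$ of independent terms, with $Z_p$ as in \eqref{eq:trimmed} and $|c_p|\leq|B_p|+|r|\log p$. If $Q<n$, then
\[
\sum_{Q<p\leq n}\min(1,c_p^2)\frac{k^2}{p^2}\ll\frac kQ+\frac{r^2k^2\log Q}Q\to0.
\]
So the terms with $|c_p|>1$ all vanish with probability $1-o(1)$, and the sum of the others has variance $o(1)$. Both changes are therefore constants up to an error tending to zero in probability. This proves \eqref{eq:compare}.

\emph{Step 3: normal limits.} Since $\sigma_n\ll1$, we may split $\sigma_n\cN$ into $n$ independent, uniformly small normal summands. If $\max_p\P\{|\xi_p|>\varepsilon\}\to0$ for all $\varepsilon>0$, then \eqref{eq:feller} is exactly the classical necessary and sufficient condition for the suitably centered sum to converge to $\cN$, see \S26 in \cite{GK}. This smallness follows from \eqref{eq:feller}. It remains to derive it from (ii) with $\xi$ normal.

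Take any sequence of primes $p_n$. The variables $\xi_{p_n}$ have median zero and are independent summands of a tight sequence, so they are tight. By Cram\'er's decomposition theorem, each of their limit laws is normal or degenerate. We have $\P\{\xi_p=0\}\geq1/5$, by Lemma~\ref{lem:max} if $p\leq Q$ and trivially if $p>Q$. So each limit law has an atom at zero, and $\xi_{p_n}\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $f(x)=x$. As Theorem~\ref{thm:uniform} is uniform in $\chi$, we may replace $\log L_n(k)$ by
\begin{equation}\label{eq:logmodel}
\sum_{p\leq Q}M_n(p)\log p-\sum_{Q<p\leq n}(S_n(p)-M_n(p))\log p+\sum_{j=1}^k\log h(X_j).
\end{equation}
Suppose that $ne^{-k/n}/\log n$ is bounded along a subsequence. Along it, eventually $Q>n$, and \eqref{eq:logmodel} takes its largest value with probability at least $\prod_{p\leq n}(1-e^{-k/n})\gg1$. This atom rules out a normal limit.

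Now let $ne^{-k/n}/\log n\to\infty$. Put $y=\min(k,n)$, $v=\Var\log h(X)$ and
\[
s^2=kv+\sum_{p\leq Q}\log^2p\,\Var M_n(p).
\]
Since $k\leq n\log n$ for large $n$, we have $\log Q\ll\log y$, and $w_p(k)\gg e^{-k/n}$ for $p\in(y/2,y]$. By \eqref{eq:increments}, $s^2\gg e^{-k/n}y\log y$, so $\log Q=o(s)$. By Lemma~\ref{lem:max}, the fourth central moments in the first sum of \eqref{eq:logmodel} add up to $O(s^2\log^2Q)=o(s^4)$.

The other two sums vanish unless $Q<n$. In that case the second has variance $O(k)=o(s^2)$, by \eqref{eq:trimmed}. For the third, \eqref{eq:ruzsa} provides $r$ with $r^2+\sum_{p\leq n}B_p^2/p\ll v$. Here $B_p=-r\log p$ for $p\leq Q$ and $B_p=(1-r)\log p$ for $p>Q$. So $r^2\log^2Q\ll v$, and also $(1-r)^2\log^2n\ll v$ if $Q\leq\sqrt n$. In all cases $\max_{p\leq n}B_p^2\ll v+\log^2Q$. By \eqref{eq:TK}, the fourth central moments in the third sum add up to $O(kv(v+\log^2Q))=o(s^4)$. Lyapunov's theorem completes the proof.
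\end{proof}

\appendix
\section{On the sharpness of the error term}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $n=k^2$, $\chi=\chi_{0,1}$ and $\theta=\sqrt{(\log k)/k}$. For $a\geq1$, put
\[
f(p^a)=\begin{cases}e^{i\theta},&k<p\leq2k,\\ e^{i/\sqrt k},&p>k^{3/2},\\ 1,&\text{otherwise}.\end{cases}
\]
The two expectations in \eqref{eq:uniform} are then exactly $\Phi_0$ and $\Phi_k$. The number $\Phi_k$ is a product of means of unimodular variables, whose variances are uniformly small and have a bounded sum. Hence $|\Phi_k|\gg1$.

Condition as in the proof of Lemma~\ref{lem:replace}, and put $\beta=\E H(X)-1$,
\[
\alpha=(e^{i\theta}-1)\sum_{k<p\leq2k}\pi_pJ_p,\qquad\beta'=(e^{i/\sqrt k}-1)\sum_{k^{3/2}<p\leq n}\pi_p(1-J_p).
\]
An integer $x\leq n$ has at most one prime factor above $k$, counted with multiplicity. So, up to a common unimodular factor, the conditional contributions to $\Phi_j$ and $\Phi_{j+1}$ are
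\[
1+\alpha+\beta-\beta'\qquad\text{and}\qquad(1+\alpha)(1+\beta)+O(|\alpha|^2+|\beta'|).
\]
Here $|\beta|\asymp k^{-1/2}$ and $\E|\beta'|\ll1/(k\log k)$. The mean $\E\alpha$ does not depend on $j$, and $|\alpha|\ll|\E\alpha|\asymp(k\log k)^{-1/2}$. Since $|\operatorname{Cov}(J_p,J_{p'})|\leq k/(pp')$ for $p\neq p'$, we also have $\Var\alpha\ll\theta^2/k$. It follows that
\[
\Phi_j=(1-\beta\,\E\alpha)\,\Phi_{j+1}+O\bigl(1/(k\log k)\bigr),\qquad0\leq j<k.
\]
Iterating gives $\Phi_0-\Phi_k=-k\beta\,(\E\alpha)\,\Phi_k+O(1/\log k)$. The main term has modulus $\gg1/\sqrt{\log k}$.
\end{proof}

\end{document}
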